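# Short proofs of the Hamann–Pott classifications of transitive graphs with more than one end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann and Pott classified the distance-transitive graphs and the $k$-CS-transitive graphs ($k\ge3$) with more than one end, using the Dunwoody–Krön theory of structure trees. We prove both classifications without that theory. The first proof is short and uses no outside result. The second uses only Ramsey's theorem and the list of finite homogeneous graphs.

## 1. Introduction

Graphs may have any cardinality and need not be locally finite. *Subgraph* means induced subgraph. A connected graph has *more than one end* if deleting some finite vertex set leaves two components that contain rays.

A graph is *$k$-distance-transitive* if, for each $i\le k$, its automorphism group is transitive on the ordered pairs of vertices at distance $i$. It is *distance-transitive* if this holds for all $k$. For cardinals $\kappa,\lambda\ge2$, let $X_{\kappa,\lambda}$ be the connected graph in which every block is a complete graph $K^\kappa$ and every vertex lies in $\lambda$ blocks.

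**Theorem A** (Hamann and Pott [9, Theorem 1.1]). *For a connected graph $G$ with more than one end, the following are equivalent:*

- *(i) $G$ is distance-transitive;*
- *(ii) $G$ is 2-distance-transitive;*
- *(iii) $G\cong X_{\kappa,\lambda}$ for some cardinals $\kappa,\lambda\ge2$.*

A graph is *$k$-CS-transitive* if, for any two isomorphic connected subgraphs of order $k$, some automorphism maps one onto the other. A finite graph is *homogeneous* if every isomorphism between subgraphs extends to an automorphism.

To *blow up* a graph, replace each vertex by a graph, called a *part*, and join two parts completely if their vertices were adjacent. We need three families.

- $X_{\kappa,\lambda}(H)$ is the blow-up of $X_{\kappa,\lambda}$ in which every part is $H$.
- $Z_{\kappa,\lambda}(H_1,H_2)$ is the blow-up of the tree whose two sides have degrees $\kappa$ and $\lambda$, with parts $H_1$ and $H_2$ respectively.
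- $Y_\kappa$ is the connected graph in which every vertex lies in exactly two blocks, a $K^2$ and a $K^\kappa$.

For a non-complete graph $E$, let $d(E)$ be the largest order of a disconnected subgraph, $\mu(E)$ the largest number of common neighbours of two non-adjacent vertices, and $\Delta(E)$ the maximum degree.

**Theorem B** ([9, Theorem 1.3], with corrected bounds). *Let $k\ge3$. A connected graph with more than one end is $k$-CS-transitive if and only if it is one of the following, where $E$ denotes a finite non-complete homogeneous graph:*

1. *$X_{\kappa,\lambda}$;*
2. *$X_{2,\lambda}(K^n)$ with $2n\le k+1$;*
3. *$X_{\kappa,2}(\overline{K^m})$ with $3m\le k+1$;*
4. *$X_{2,2}(E)$ with $2|E|\le k+1$ and $2d(E)+|E|\le k+1$;*
5. *$Y_\kappa$ with $k$ odd;*
6. *$Z_{2,2}(\overline{K^m},K^n)$ with $k$ even and $2m+n\le k+1$;*
7. *$Z_{\kappa,\lambda}(K^1,K^n)$ with $k$ even, $n\le k-1$ and $\min(\kappa,\lambda)=2$;*
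8. *$Z_{2,2}(K^1,E)$ with $k$ even, $2d(E)\le k$, $\Delta(E)\le k-2$ and $\mu(E)\le k-4$.*

These are the eight families of [9], but the bounds in (2), (3), (4) and (8) differ from those in its 2009 arXiv version. For example, that version omits $X_{2,2}(K^2)$ for $k=3$. It also wrongly includes $X_{2,2}(K_{2,2,2})$ for $k=10$ and $Z_{2,2}(K^1,K_{3,3,3,3})$ for $k=12$. As I recall, the journal version already adjusts (2)–(4). I have not checked its statement and claim no priority for the corrections.

### Previous work

Macpherson [12] and Ivanov [10] classified the infinite locally finite distance-transitive graphs. Möller [13] proved Theorem A for locally finite graphs, and Gray [8] proved Theorem B for locally finite graphs and $k=3$.

The only proofs I know of the general theorems are those of [9]. They rest on the cut systems and structure trees of Dunwoody and Krön [4], which extend [3]. There, nested cuts are found by showing that each cut crosses only finitely many others and then minimising that number. See [11] for a short account for edge cuts, and [1, 5] for later generalisations.

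### What is new

- **A direct argument replaces structure tree theory.** Lemma 1 gives the one consequence of that theory which we need. Its proof counts pairs of vertices inside a single separator, so no finiteness lemma is required.
- **Theorem A follows in three short steps.** We show that $G$ is chordal, that common neighbourhoods separate, and that they are single vertices. Sections 2 and 3 contain the entire proof.
- **Theorem B is reduced to induced paths.** They force $G$ to be a blow-up. A single exchange argument then gives the main numerical bounds.

Uncrossing by opposite corners is standard [3, 4, 11]. For Theorem B we borrow three ideas from [9]: counting the separators between two vertices, the Ramsey argument in Lemma 3, and forks and spoons. No result of [9] or [4] is assumed.

Throughout, $G$ is a connected graph with more than one end, $V$ is its vertex set, and $\Gamma=\operatorname{Aut}(G)$. Images under $\Gamma$ are called *translates*. Two objects are *equivalent* if one is a translate of the other.

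## 2. A cut that its translates do not split

A *cut* is a partition $(A,S,B)$ of $V$ with no $A$–$B$ edge, with a ray in each of $A$ and $B$, and with $|S|$ as small as possible subject to these conditions. Thus $S$ is finite. The cut *separates* two vertices if one lies in $A$ and the other in $B$.

A *branch at $S$* is a component of $G-S$ that contains a ray. The minimality of $|S|$ gives:

$$\text{every vertex of } S \text{ has a neighbour in every branch at } S. \tag{$*$}$$

**Lemma 1.** *There is a cut $(A,S,B)$ none of whose translates separates two vertices of $S$.*

*Proof.* For a cut $\sigma=(A,S,B)$, call two distinct vertices *$\sigma$-close* if no translate of $\sigma$ separates them. Call $\sigma$ *optimal* if the number of $\sigma$-close pairs in $S$ is as large as possible among all cuts.

Suppose the lemma fails. Then an optimal cut $\sigma$ has a pair $x,y\in S$ that is not $\sigma$-close. By $(*)$, some $x$–$y$ path $P$ has no inner vertex in $S$. Choose the optimal cut $\sigma$, the pair $x,y$ and the path $P$ so that $P$ is as short as possible.

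Let $\tau=(C,T,D)$ be a translate of $\sigma$ separating $x$ and $y$. Every ray eventually stays in one of the four corners $A\cap C$, $A\cap D$, $B\cap C$, $B\cap D$. Each of $A,B,C,D$ contains a ray, so two opposite corners contain rays. Choose the notation so that these are $A\cap C$ and $B\cap D$, and so that $x\in C$ and $y\in D$. Put

$$S_1=S\cap C,\quad S_2=S\cap D,\quad T_1=T\cap A,\quad T_2=T\cap B,\quad R_i=S_i\cup T_i\cup(S\cap T).$$

The partitions

$$\rho_1=(A\cap C,\;R_1,\;B\cup D),\qquad \rho_2=(B\cap D,\;R_2,\;A\cup C)$$

have rays on both sides and no edges between their sides. Since $|R_1|+|R_2|=2|S|$, both are cuts. A pair separated by $\rho_i$ is separated by $\sigma$ or by $\tau$. Hence every $\sigma$-close pair is $\rho_i$-close.

Let $e(X)$ count the $\sigma$-close pairs in $X$, and $e(X,Y)$ those between $X$ and $Y$. We have $e(T)=e(S)$ and $e(S_1,S_2)=e(T_1,T_2)=0$. Therefore

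$$e(R_1)+e(R_2)=2e(S)+e(S_1,T_1)+e(S_2,T_2).$$

But $R_i$ contains at most $e(S)$ pairs that are $\rho_i$-close, since $\sigma$ is optimal. So for $i=1,2$ the cut $\rho_i$ is optimal, every $\rho_i$-close pair in $R_i$ is $\sigma$-close, and $e(S_i,T_i)=0$.

The interior of $P$ lies in $A$ or in $B$. By the symmetry exchanging $A,C,x,\rho_1$ with $B,D,y,\rho_2$, assume it lies in $A$. Starting from $x$, let $t$ be the first vertex of $P$ in $T$. Then $x\in S_1$ and $t\in T_1$, so $x,t$ is a pair in $R_1$ that is not $\rho_1$-close. The subpath $xPt$ has no inner vertex in $R_1$ and is shorter than $P$, a contradiction. ∎

## 3. Proof of Theorem A

The implication (i)⇒(ii) is trivial. For (iii)⇒(i), we use an observation about trees.

> **(T)** Suppose the nodes of a tree have types, and the type of a node determines how many neighbours of each type it has. Then every type-preserving isomorphism between finite subtrees extends to an automorphism.

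Indeed, one can extend the map outwards one layer at a time. Applying (T) to paths in the vertex–block incidence tree of $X_{\kappa,\lambda}$ gives (i).

Now assume (ii), and take the cut $\sigma=(A,S,B)$ of Lemma 1. By $(*)$ it separates some pair at distance 2. Hence every pair at distance 2 is separated by a translate of $\sigma$, and all such pairs have the same finite number $\mu$ of common neighbours.

**Step 1: $S$ is a clique, and $G$ has no induced cycle of length at least 4.**

We show by induction on $m\ge2$ that the ends of an induced path $p_0\dots p_m$ are separated by a translate of $\sigma$. Take a translate $(C,T,D)$ with $p_0\in C$ and $p_2\in D$. Then $p_1\in T$. For $j\ge3$, some translate separates $p_1$ from $p_j$ by induction, so $p_j\notin T$ by Lemma 1. Thus $p_m\in D$, as required.

Any two non-adjacent vertices are therefore separated by a translate, so $S$ is a clique by Lemma 1. An induced cycle of length at least 4 contains a pair at distance 2, but stays connected when a clique is deleted. So there is no such cycle.

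Fix $a,b$ at distance 2, and let $M$ be their set of common neighbours. It lies in a translate of $S$, so it is a clique.

**Step 2: $a$ and $b$ lie in different components of $G-M$.**

Otherwise let $p_0\dots p_m$ be an induced $a$–$b$ path in $G-M$. Each $z\in M$ is adjacent to both its ends. Then $z$ is adjacent to all its vertices, since a gap between successive neighbours of $z$ would give an induced cycle of length at least 4. So $p_0$ and $p_2$ have the $\mu+1$ common neighbours $M\cup\{p_1\}$, a contradiction.

**Step 3: $\mu=1$.**

Suppose $s,s'\in M$ are distinct. An automorphism taking $(s,a)$ to $(s,s')$ takes $b$ to a neighbour $x$ of $s$ at distance 2 from $s'$. Since $M$ is a clique, $x\notin M$. By Step 2, some $c\in\{a,b\}$ lies in a different component of $G-M$ from $x$. Then $c$ and $x$ are at distance 2, and all their common neighbours lie in $M\setminus\{s'\}$. This contradicts $|M|=\mu$.

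By Steps 2 and 3, the middle vertex of every induced path of length 2 separates its ends. So no block contains such a path, and every block is complete. By transitivity on edges and on vertices, all blocks have the same order $\kappa\ge2$ and all vertices lie in the same number $\lambda$ of blocks. As $G$ is not complete, $\lambda\ge2$. This proves Theorem A. ∎

## 4. $k$-CS-transitive graphs are blow-ups

The rest of the paper proves Theorem B. In Sections 4 and 5, $G$ is $k$-CS-transitive with $k\ge3$.

Fix a cut as in Lemma 1. Call the translates of its middle set *separators*, and let $U$ be their union. Let $\delta(u,v)$ be the number of separators at which $u$ and $v$ lie in different branches. Both $U$ and $\delta$ are $\Gamma$-invariant.

**Lemma 2.**

- *(a) If $S\ne T$ are separators, then $T\setminus S$ lies in one branch at $S$, and this branch contains a branch at $T$.*
- *(b) The number $\delta(u,v)$ is always finite.*
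- *(c) If $u,v$ lie in different branches at a separator $S$, then $\delta(u,s)<\delta(u,v)$ for all $s\in S$.*

*Proof.* (a) By Lemma 1, $T$ avoids some branch $K$ at $S$. The set $K\cup(S\setminus T)$ is connected and avoids $T$, so some branch $C$ at $T$ is disjoint from it. Then $C\cup(T\setminus S)$ is connected, avoids $S$, and contains a ray.

(b) This is a lemma of Halin (see [2, Lemma 2.1]), and we use the induction from [14]. By $(*)$, every separator counted is an inclusion-minimal set separating $u$ from $v$. In any graph there are only finitely many such sets of a given finite size $r$. Indeed, for $r\ge1$ each contains an inner vertex $w$ of a fixed $u$–$v$ path, and removing $w$ leaves such a set of size $r-1$ in the graph with $w$ deleted.

(c) A separator $T$ counted by $\delta(u,s)$ must meet the branch at $S$ containing $u$. By (a), it avoids the branch containing $v$. So $v$ and $s$ lie in the same branch at $T$, and $T$ is counted by $\delta(u,v)$. The separator $S$ is counted only by $\delta(u,v)$. ∎

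**Lemma 3.** *Every branch $K$ at a separator $S$ contains vertices arbitrarily far from $S$.*

*Proof.* We first show that $K$ meets $U$. Suppose not. Let $L_i$ be the set of vertices of $K\cup S$ at distance $i$ from $S$. These vertices are also at distance $i$ from $U$.

If $L_k\ne\emptyset$, a shortest $S$–$L_k$ path contains two induced paths of order $k$, only one of which meets $U$. This is impossible, so there is a least $i\ge1$ with $L_i$ infinite. By Ramsey's theorem, some $x\in L_{i-1}$ has a set $I$ of $k$ neighbours in $L_i$ that is a clique or is independent.

If $I$ is a clique, replacing one of its vertices by $x$ gives a $k$-clique closer to $U$, a contradiction.

If $I$ is independent, take a neighbour $y$ of $x$ in $L_{i-2}$ when $i\ge2$, and in another branch at $S$ when $i=1$. Compare a star with centre $x$ and $k-1$ leaves in $I$ with the star obtained by replacing one leaf by $y$. For $i\ge2$ the second is closer to $U$. For $i=1$ only the second has two leaves with $\delta>0$, since $K$ is connected and avoids $U$. Both cases contradict $k$-CS-transitivity.

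Thus every branch meets $U$. By Lemma 2(a) there are branches $K=K_0\supsetneq K_1\supsetneq\cdots$ at distinct separators, all of which lie in $K\cup S$. If $K'$ is another branch at $S$, then $\delta(u,v)>j$ for all $u\in K'$ and $v\in K_j$.

On pairs at distance at most 2, however, $\delta$ is bounded. Each such pair lies in a connected subgraph of order $k$, and these subgraphs form finitely many orbits. So for large $j$, by $(*)$, the branch $K_j$ has no neighbour in $S$. Hence every branch contains another branch together with all its neighbours. Iterating proves the lemma. ∎

It follows that, for $s\in S$, there are arbitrarily long induced paths that end at $s$ and otherwise lie in a given branch at $S$. We call them *tails at $s$* and take them as long as needed.

A *$k$-path* is an induced path with $k$ vertices. All $k$-paths are equivalent. Considering two tails in different branches, and considering a long geodesic, we obtain:

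> **(P)** Every $k$-path meets $U$, has its ends in different branches at some separator, and extends arbitrarily far in both directions as a geodesic.

A *module* is a vertex set whose members all have the same neighbours outside it.

**Lemma 4.** *The separators are pairwise disjoint modules.*

*Proof.* Let $Q$ be a $k$-path in a branch $K$ at a separator $S$, and suppose its last vertex $b$ is its only vertex with a neighbour in $S$. By Lemma 3, every branch contains such a path.

*Claim: $b$ is adjacent to all of $S$.*

Otherwise take an induced path $R$ from a neighbour of $b$ in $S$ to a non-neighbour of $b$ in $S$, with any inner vertices in another branch at $S$. The concatenation $P=QR$ is induced. Consider the separators that avoid $K$ and meet $P$ at least twice; $S$ is one. Choose such a separator $T$ whose second vertex $t'$ on $P$ comes earliest, and let $t$ be its first vertex on $P$. Let $uPt'$ be the subpath of order $k$ ending at $t'$.

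Suppose $u$ comes before $t$. Then $u$ lies in the branch at $T$ containing $K$. Continue $uPt$ into another branch at $T$ to obtain a $k$-path from $u$ to some vertex $v$. Lemma 2(c) gives $\delta(u,t')<\delta(u,v)$, although the two $k$-paths are equivalent.

So $uPt'\subseteq tPt'\subseteq R$. By (P), some separator $T'$ has $u$ and $t'$ in different branches. It contains an inner vertex $w$ of $uPt'$. This is an inner vertex of $R$, so $T'$ avoids $K$ by Lemma 2(a). By the choice of $T$, the vertex $w$ is the only vertex of $T'$ on $P$ up to $t'$. Thus $t$ and $t'$ lie in different branches at $T'$, contrary to Lemma 2(a). This proves the claim.

Now let $a\notin S$ be adjacent to $s\in S$. Choose $Q$ as above in a branch not containing $a$. Applying (P) to the last $k$ vertices of $Qsa$ gives a geodesic $b\,s\,a_1\dots a_k$ with $a_1=a$. As $b$ is adjacent to all of $S$, no $a_i$ lies in $S$, and only $a_1$ has a neighbour in $S$. The $k$-path $a_k\dots a_1$ meets $U$, so it lies in a branch at $S$ by Lemma 2(a). By the claim, $a$ is adjacent to all of $S$. Hence $S$ is a module.

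Finally, suppose that distinct separators $S,T$ share a vertex $s$. Take a neighbour of $s$ in a branch at $S$ that avoids $T$. It has no neighbour in $T\setminus S$, which is impossible as $T$ is a module. ∎

Call an induced path *long* if it has at least $k+2$ vertices.

**Lemma 5.** *Colour the vertices of $G$ in a $\Gamma$-invariant way. Either all long paths use one and the same colour, or $k$ is even and they all alternate between the same two colours. The same holds for edge colourings, with "odd" in place of "even".*

*Proof.* All $k$-paths have the same colour word up to reversal. If two consecutive $k$-paths along a long path have the same word, that word is constant. Otherwise each word is the reverse of the next, so the colours have period 2. An alternating word $abab\dots$ is the reverse of $baba\dots$ only when its length is even. ∎

Given a partition of $V$ into modules, let $\bar G$ be the graph obtained by identifying each module to a vertex. Then $G$ is a blow-up of $\bar G$, and induced paths of $\bar G$ lift to induced paths of $G$. Call a path in $\bar G$ *straight* if consecutive edges lie in different blocks. Straight paths are induced.

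**Proposition 6.** *There is a $\Gamma$-invariant partition of $V$ into modules such that every vertex of $\bar G$ is a cut vertex, every block of $\bar G$ is complete, and one of the following holds:*

- *(I) the parts are finite and all equivalent;*
- *(II) $k$ is even, and $\bar G$ is a tree whose two sides are distinct $\Gamma$-orbits.*

*Proof.* **Suppose $U=V$.** Take the separators as parts. Each is a cut vertex of $\bar G$, so $\bar G$ has a straight $k$-path. An induced path of length 2 inside a block would extend, by entering a new block at every step, to a $k$-path that is not straight. These two could not have equivalent lifts. So all blocks are complete, and (I) holds.

**Suppose $U\ne V$.** Every vertex lies on a long path. Colour vertices by their orbits and apply Lemma 5. We find that $k$ is even, that the orbits are $U$ and $V\setminus U$, and that long paths alternate between them.

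Consider the sets $X=N(S)\cap K$, where $S$ is a separator and $K$ is a component of $G-S$. Fix $s\in S$ and a tail at $s$ outside $K$. Extending this tail by one or two vertices and using alternation shows that $X$ avoids $U$, and that all neighbours of $X$ outside $X$ lie in $U$.

We claim that $X$ is a module. Otherwise some $t\notin X\cup S$ is adjacent to $x\in X$ but not to $y\in X$. Let $T$ be the separator containing $t$, and let $Q$ be a tail at $t$ in a branch at $T$ that avoids the connected set $X\cup S$. If $x$ and $y$ are adjacent, the induced path $Qxy$ violates alternation.

If they are not, take a neighbour $b$ of $s$ outside $K\cup S$. Both $Qxsy$ and $Qxsb$ are induced. Their final $k$-paths start in $U$ and end outside $U$, so an automorphism taking one to the other preserves their direction. It fixes $s$ and $x$, and so preserves $S$ and $K$. But it takes $y\in K$ to $b\notin K$. This contradiction proves the claim.

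By alternation, the sets $X$ cover $V\setminus U$. Suppose $X$ meets $X'=N(T)\cap K'$ with $T\ne S$. Then all of $X$ is adjacent to $T$, and $X\cup S$ is connected and avoids $T$. So $X\subseteq X'$, and by symmetry $X=X'$.

Take the separators and the sets $X$ as parts. Every edge of $\bar G$ joins a separator to a set $X$. Each separator $S$ is adjacent to only one part in each component of $G-S$, so $\bar G$ has no cycle. Its sides are orbits and its diameter is infinite, so it has no leaves. Thus (II) holds. ∎

## 5. Theorem B: necessity

As in [9], we use the classification of finite homogeneous graphs. Write $+$ for disjoint union and $\vee$ for complete join.

**Theorem** (Gardiner [7]; Enomoto [6, Theorem 1]). *A finite graph is homogeneous if and only if any two isomorphic subgraphs have equally many common neighbours. The finite homogeneous graphs are the disjoint unions of equal complete graphs, their complements, $C_5$, and the line graph $L(K_{3,3})$.*

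The non-complete ones have the following largest disconnected subgraphs.

| $E$ | Largest disconnected subgraph |
|---|---|
| two or more disjoint copies of $K^r$ | $E$ |
| complete multipartite, with classes of size $r\ge2$ | $\overline{K^r}$ |
| $C_5$ | $K^1+K^2$ |
| $L(K_{3,3})$ | $K^1+C_4$ |

So every such $E$ has two properties:

- **(H1)** $E$ is complete multipartite with at least two classes, or $|E|<2d(E)$.
- **(H2)** All disconnected subgraphs of $E$ of order $d(E)$ are isomorphic.

Fix the partition of Proposition 6. The *pieces* of a subgraph are its non-empty intersections with the parts. Automorphisms map pieces to pieces.

**Lemma 7.**

- *(a) If some part contains an edge, every block of $\bar G$ is a $K^2$. If some part contains a non-edge, every vertex of $\bar G$ lies in exactly two blocks.*
- *(b) All ordered pairs $(X,Y)$ of adjacent parts such that $X$ contains an edge are equivalent. The same holds for non-edges.*
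- *(c) All blocks of $\bar G$ of order at least 3 are equivalent. If $k\ge4$, all parts lying in at least three blocks are equivalent.*
- *(d) If $XYX'$ is an induced path in $\bar G$ and $X\cong X'$ is not complete, then $2d(X)+|Y|\le k+1$.*
- *(e) If $X\cong X'$ are adjacent finite parts and $X$ is a join of two non-empty graphs, then $2|X|\le k+1$.*
- *(f) A finite part $X$ with $\Delta(X)\le k-2$ is homogeneous.*

*Proof.* (a)–(c). Take an induced path with $k-2$ vertices, the *handle*, and two further vertices $x,y$ whose only neighbour on the handle is its first vertex. This graph is a *spoon* if $xy$ is an edge, and a *fork* otherwise. We run handles along straight paths of $\bar G$.

An edge $xy$ in a part $X$ gives a spoon whose handle starts in any prescribed adjacent part $Y$, and whose only non-singleton piece is $\{x,y\}$. A non-edge gives such a fork.

A block of order at least 3 gives a spoon with its triangle in that block. A part lying in three blocks gives a fork whose handle starts in that part. In these two cases all pieces are singletons.

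Now (a)–(c) follow because all spoons are equivalent and all forks are equivalent. For (c), note that a spoon has a unique triangle, and that for $k\ge4$ a fork has a unique vertex of degree 3.

(d) Otherwise we can write $k=i+j$ with $1\le i\le|Y|$ and $2\le j\le2d(X)-2$. Put $p=\min(j,d(X))$, and choose a subgraph $C+D$ of $X$ of order $p$ with $C,D$ non-empty. Since $j-p\le p-2$, there are proper, possibly empty, subgraphs $C'\subsetneq C$ and $D'\subsetneq D$ with $j-p$ vertices in total.

Take $i$ vertices of $Y$, together with either

- $C+D$ in $X$ and a copy of $C'+D'$ in $X'$, or
- $C+D'$ in $X$ and a copy of $C'+D$ in $X'$.

These are isomorphic connected subgraphs of order $k$. They have different numbers of pieces of order $p$, a contradiction.

(e) Otherwise $k\le2|X|-2$. Make the same exchange with $\vee$ in place of $+$, with $j=k$ and $p=\min(k,|X|)$, and without $Y$.

(f) We check that isomorphic subgraphs $F,F'$ of $X$ have equally many common neighbours in $X$. If $|F|\ge k-1$, they have none. If $2\le|F|\le k-2$, attach to both the same lift of a straight path leaving $X$, to obtain order $k$. An automorphism between the resulting subgraphs takes $F$ to $F'$ and preserves $X$. Finally, any two vertices of $X$ start long paths that otherwise coincide, so they are equivalent by Lemma 5. ∎

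We can now read off the list.

**Case (I).** Colour each edge between two parts by the orbit of its block in $\bar G$, and give all other edges one further colour. Apply Lemma 5 to lifts of straight paths.

If the blocks are not all equivalent, then $k$ is odd and every part lies in exactly two blocks, one from each of two orbits. By Lemma 7(b) the parts are singletons, and by (c) one of the orbits consists of $K^2$'s. This gives (5).

Otherwise $G\cong X_{\kappa,\lambda}(H)$ with $H$ finite. If $H=K^1$ we have (1), so let $|H|\ge2$.

- If $H$ is complete, (a) and (e) give (2).
- If $H$ is edgeless, (a) and (d) give (3).
- In the remaining case, (a) gives $\kappa=\lambda=2$, and (d) gives $2d(H)+|H|\le k+1$. Then $H$ is homogeneous by (f). By (H1), the bound $2|H|\le k+1$ follows either from (e) or from the preceding inequality. This gives (4).

**Case (II).** Here $k$ is even and $G\cong Z_{\kappa,\lambda}(H_1,H_2)$, where the $H_i$ are not yet known to be finite. By (c), $\min(\kappa,\lambda)=2$. By (b), the graphs $H_1,H_2$ do not both contain an edge and do not both contain a non-edge. So if neither is $K^1$, one is complete and the other edgeless. Then (a) and (d) give (6).

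Now let $H_1=K^1$ and $H_2=H$. Suppose a vertex had $k-1$ neighbours in its own part. Replacing it by an adjacent singleton part would turn a connected subgraph of order $k$ with one piece into an isomorphic one with two. Hence $\Delta(H)\le k-2$. If $H$ is complete, this gives (7).

If $H$ is not complete, (a) and (d) give $\kappa=\lambda=2$ and $2d(H)\le k$. Each vertex of $H$ has fewer than $d(H)$ non-neighbours in $H$. So $H$ is finite, and it is homogeneous by (f).

Suppose that non-adjacent vertices $x,y$ of a part have a set $M$ of $k-3$ common neighbours in that part. Let $v,w$ be the two adjacent singleton parts. Then $M\cup\{x,y,v\}$ and $M\cup\{v,w,x\}$ are isomorphic and connected, but have two and three pieces respectively. Hence $\mu(H)\le k-4$, which gives (8). ∎

## 6. Theorem B: sufficiency

Let $G$ be on the list, and let $F,F'$ be isomorphic connected subgraphs of order $k$. We use the parts from the definition of $G$; in (1) and (5) they are singletons. Write $\bar F,\bar F'$ for the images of $F,F'$ in $\bar G$.

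**It suffices to find an isomorphism $F\to F'$ that maps pieces to pieces.**

In (5) there are two types of block, and in (6)–(8) two types of part. By connectedness, an isomorphism mapping pieces to pieces either preserves all types or exchanges all types. Suppose it exchanges them.

- In (5), $F$ then has no triangle, so it is a path with an even number of edges.
- In (6)–(8), every piece embeds in both kinds of part, so it is a single vertex. It has at most $\min(\kappa,\lambda)=2$ neighbours. So $F$ is a path with an even number of vertices.

In either case, composing with the reversal of $F$ gives an isomorphism that preserves types.

A type-preserving isomorphism $\bar F\to\bar F'$ extends to $\bar G$ by (T). In (6)–(8) we apply (T) to $\bar G$ itself. In (1)–(5) we apply it to the vertex–block incidence tree, where the vertices of $\bar F$ and the blocks containing its edges form a subtree. Since the parts are homogeneous, the isomorphism $F\to F'$ then extends to $G$, part by part.

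It remains to find the isomorphism. For (1) and (5) there is nothing to prove.

**Families (2) and (7).** If $F$ is not complete, then $\bar F$ is a tree with at least three vertices. The pieces are then the classes of vertices with the same closed neighbourhood in $F$, and likewise for $F'$. If $F$ is complete, the bounds determine the sizes of its pieces. They are $n$ and $k-n$ in (2), and $1$ and $k-1$ in (7).

**Family (3), with $m\ge2$.** Suppose two vertices of $\bar F$ have the same open neighbourhood in $\bar F$. Since blocks are complete, that neighbourhood is a single vertex. This vertex lies in only two blocks, so $\bar F$ is a path with three vertices.

Hence, unless $\bar F$ or $\bar F'$ is such a path, the pieces are the classes of vertices with the same open neighbourhood. In the exceptional case $F$ and $F'$ are complete bipartite, so both images are paths with two or three vertices. This case is covered by the argument below for (4), with $E=\overline{K^m}$.

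**Families (4), (6) and (8).** In (6) we may assume $m,n\ge2$, since the other cases belong to (7) or (8), and we put $E=\overline{K^m}$. Write $d=d(E)\ge2$. Every disconnected subgraph of a part has at most $d$ vertices.

The pieces of $F$ form a path $F_1,\dots,F_p$. The bounds allow $p=1$ only in (8), with $|E|\ge k\ge2d$. Then $F$ is complete multipartite by (H1). So $F$ has diameter at most 2 if $p\le3$, and diameter $p-1$ if $p\ge4$.

*Case 1: $p\ge4$.* The pairs at maximum distance in $F$ are those between $F_1$ and $F_p$. These two pieces are thus determined up to exchange, and the others are the distance layers from $F_1$. So every isomorphism maps pieces to pieces.

*Case 2: $p=3$, excluding the situation in (8) where the outer parts are $K^1$.* Write $F=M\vee(L+R)$, where $L,M,R$ are the pieces. If the outer parts are copies of $E$, the bounds give $|L|+|R|\ge2d-1>d$. If they are copies of $K^n$ in (6), then $|L|+|R|\ge k-m\ge m+n-1>d$.

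A *co-component* of a graph is a subgraph induced by a component of its complement. Thus $L+R$ is a disconnected co-component of $F$ with more than $d$ vertices. Its image in $F'$ cannot lie in one piece. Since $F'$ has at most three pieces, the image is the union of two outer pieces $L',R'$. Hence $F'=M'\vee(L'+R')$ with $M\cong M'$ and $L+R\cong L'+R'$.

If $L,R$ are both connected, they match $L',R'$ as components. Otherwise the outer parts of both subgraphs are copies of $E$, and there are two possibilities.

- $L+R$ has a component with at least $d$ vertices. This component is a whole piece in $F$, and so is its image in $F'$.
- It has no such component. The larger of $L,R$ has at least $d$ vertices, so it is disconnected and has exactly $d$. The same holds for the larger of $L',R'$, and the two are isomorphic by (H2).

Either way, one of $L,R$ is isomorphic to one of $L',R'$. Cancelling components matches the other two.

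*Case 3: neither $F$ nor $F'$ falls under Case 1 or 2.* In (6) this is impossible, since $m+n<k$. In (4), each subgraph consists of two whole parts with at most one vertex deleted, since $k\ge2|E|-1$. The pieces match because $E$ is vertex-transitive.

In (8), each subgraph has one of the forms
$$M,\qquad K^1\vee M,\qquad \overline{K^2}\vee M,$$
where $M$ is a piece in a copy of $E$ and the other vertices are singleton parts. The second form has a vertex of degree $k-1$. The first does not, since $\Delta(E)\le k-2$. The third form has two non-adjacent vertices with $k-2$ common neighbours. The other two do not, since $\mu(E)\le k-4$. So $F$ and $F'$ have the same form, and cancelling co-components matches their pieces $M$.

This proves Theorem B. ∎

## References

1. J. Carmesin, M. Hamann and B. Miraftab, *Canonical trees of tree-decompositions*, arXiv:2002.12030.
2. J. Carmesin, F. Lehner and R. G. Möller, *On tree-decompositions of one-ended graphs*, arXiv:1706.08330.
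3. M. J. Dunwoody, *Cutting up graphs*, Combinatorica 2 (1982), 15–23.
4. M. J. Dunwoody and B. Krön, *Vertex cuts*, J. Graph Theory 80 (2015), 136–171; arXiv:0905.0064.
5. C. Elbracht, J. Kneip and M. Teegen, *Trees of tangles in infinite separation systems*, arXiv:2005.12122.
6. H. Enomoto, *Combinatorially homogeneous graphs*, J. Combin. Theory Ser. B 30 (1981), 215–223.
7. A. Gardiner, *Homogeneous graphs*, J. Combin. Theory Ser. B 20 (1976), 94–102.
8. R. Gray, *$k$-CS-transitive infinite graphs*, J. Combin. Theory Ser. B 99 (2009), 378–398.
9. M. Hamann and J. Pott, *Transitivity conditions in infinite graphs*, Combinatorica 32 (2012), 649–688. Theorem numbers refer to arXiv:0910.5651v1.
10. A. A. Ivanov, *Bounding the diameter of a distance-regular graph*, Soviet Math. Dokl. 28 (1983), 149–152.
11. B. Krön, *Cutting up graphs revisited – a short proof of Stallings' structure theorem*, arXiv:1003.1096.
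12. H. D. Macpherson, *Infinite distance transitive graphs of finite valency*, Combinatorica 2 (1982), 63–69.
13. R. G. Möller, *Distance-transitivity in infinite graphs*, J. Combin. Theory Ser. B 60 (1994), 36–39.
14. C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993), 248–268.
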